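# A short proof of the extremal theorem for sparse minors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $c(H)$ be the supremum of $|E(G)|/|V(G)|$ over graphs $G$ with no $H$ minor. Hendrey, Norin and Wood (2022) showed that if $H$ is a 4-colourable graph from a family with strongly sublinear separators, then
$$c(H)=(1+o(1))\max\left\{\frac{|V(H)|}{2},\ |V(H)|-\alpha(H)\right\}.$$
Their proof uses the regularity lemma, a fractional relaxation of $c(H)$, and linear programming duality. We give a short elementary proof in which all three are replaced by one greedy step: delete a copy of $K_{4t,2t}$ or $K_{t,t,t,t}$ with small degree sum. The same proof improves their upper bound for graphs of arbitrary chromatic number.

## 1 Introduction

A *minor* of a graph $G$ is any graph that arises from $G$, up to isomorphism, by deleting vertices, deleting edges and contracting edges. We write $\mathsf v(G)$ and $\mathsf e(G)$ for the numbers of vertices and edges of $G$, and call $\mathsf d(G):=\mathsf e(G)/\mathsf v(G)$ its *density*. The *extremal function* of a graph $H$ with at least two vertices is
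$$c(H):=\sup\{\mathsf d(G): G \text{ is non-null and has no } H \text{ minor}\}.$$

Kostochka [7] and Thomason [13] showed that $c(K_t)$ has order $t\sqrt{\log t}$, and Thomason [14] later found the leading constant. For many sparse graphs the growth is only linear:

- Kühn and Osthus [9] and Kostochka and Prince [8] obtained $c(K_{s,t})=(\frac12+o(1))t$ for fixed $s$.
- Csóka, Lo, Norin, Wu and Yepremyan [3] obtained $c(H)\le\frac12(\mathsf v(H)+k)-1$ when $H$ consists of $k$ disjoint cycles.

Small separators provide a common setting for these examples. A family $\mathcal F$, closed under isomorphism and taking subgraphs, has *strongly sublinear separators*, or is *s.s.s.*, if there are $C>0$ and $\beta<1$ such that every $n$-vertex graph $H\in\mathcal F$ can be written as $H[A_1]\cup H[A_2]$ with
$$|A_1|,|A_2|\ge n/3\qquad\text{and}\qquad |A_1\cap A_2|\le Cn^\beta .$$
By a theorem of Alon, Seymour and Thomas [1], this covers all proper minor-closed families.

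Let $\tau(H)=\mathsf v(H)-\alpha(H)$ be the vertex cover number of $H$. Neither $\mathsf v$ nor $\tau$ increases on passing to a minor, so the graphs $K_{\mathsf v(H)-1}$ and $K_{\tau(H)-1,n}$ have no $H$ minor. Letting $n\to\infty$ gives
$$c(H)\ge\max\left\{\frac{\mathsf v(H)}2,\tau(H)\right\}-1. \tag{1}$$
The main theorem of Hendrey, Norin and Wood provides a matching upper bound.

**Theorem 1.1** ([6, Theorem 1.1]). *If $\mathcal F$ is an s.s.s. family and $H\in\mathcal F$ is 4-colourable, then*
$$c(H)=(1+o_{\mathcal F}(1))\max\left\{\frac{\mathsf v(H)}2,\tau(H)\right\}.$$

Here and below, $o_{\mathcal F}(1)$ tends to $0$ as $\mathsf v(H)\to\infty$ with $\mathcal F$ fixed.

Our purpose is to give a short proof of Theorem 1.1. It takes no extra work to allow any chromatic number. Let $\alpha_k(H)$ be the largest order of a $k$-colourable induced subgraph of $H$, and put
$$m(H):=\max\left\{\mathsf v(H)-\frac{\alpha_4(H)}2,\ \tau(H)\right\}.$$

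**Theorem 1.2.** *If $\mathcal F$ is an s.s.s. family and $H\in\mathcal F$, then $c(H)\le(1+o_{\mathcal F}(1))\,m(H)$.*

If $H$ is 4-colourable then $\alpha_4(H)=\mathsf v(H)$, so Theorem 1.1 follows from Theorem 1.2 and (1). Haslegrave, Kim and Liu [5] proved the bound $c(H)\le(1+o(1))(\mathsf v(H)-\alpha_2(H)/2)$ in proper minor-closed families. Theorem 1.2 of [6] is the weaker form of our Theorem 1.2 with $\alpha_3$ in place of $\alpha_4$.

We also deduce the following result, which appears as [6, Theorem 1.3] with $2/3$ in place of $0.55$. We write $kJ$ for the disjoint union of $k$ copies of $J$.

**Theorem 1.3.** *Let $\mathcal F$ be an s.s.s. family, and let $r$ be the supremum of $\tau(J)/\mathsf v(J)$ over the non-null graphs $J$ such that $kJ\in\mathcal F$ for all $k$. If $r\ge0.55$, then $c(H)\le(r+o_{\mathcal F}(1))\,\mathsf v(H)$ for all $H\in\mathcal F$, and the constant $r$ is best possible.*

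The outer plan of our proof is that of [6]. We cut $H$ into pieces of bounded size, pack the pieces into a dense part of the host graph, and reconnect them through vertices reserved in advance.

The main difference lies in the packing step. In [6] it requires the regularity and embedding lemmas, a fractional extremal function, a reduction to weighted complete graphs, duality, and a polyhedral case analysis. Here it follows from a single inequality about degrees, proved in Section 2. The fractional extremal function plays no role, so the results of [6] about it are neither used nor reproved. The reconnection step, in Section 3, is also shorter, since we do not construct a small highly connected minor.

Section 4 cuts $H$ into pieces, and Sections 5 and 6 prove Theorems 1.2 and 1.3. The only results we use without proof are Menger's theorem and the Chernoff bound $\Pr[X\le\mu/2]\le e^{-\mu/8}$ for a binomial random variable $X$ with mean $\mu$.

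### 1.1 Notation

Graphs are finite and simple, and $\delta(G)$ is the minimum degree of $G$. Let $\mathbb N:=\{1,2,\dots\}$ and $[k]:=\{1,\dots,k\}$. For subgraphs, "disjoint" means vertex-disjoint.

The following facts are immediate from the definition of $m$.

- **(P1)** The number $2m(H)$ is an integer, $\mathsf v(H)/2\le m(H)\le\mathsf v(H)$, and $m(kH)=k\,m(H)$.
- **(P2)** Deleting an edge does not increase $m$, and deleting a vertex decreases $m$ by at most $1$.

## 2 Tiles and density loss

A *$t$-tile* is a graph isomorphic to $K_{4t,2t}$ or to $K_{t,t,t,t}$. These shapes correspond to the two weight vectors used in [6, Section 4]. Let $\nu_t(G)$ be the maximum number of disjoint $t$-tiles in $G$. In this section we show that a dense graph contains a $t$-tile whose deletion lowers the density by at most about $2t$, and then iterate.

We start with a classical theorem of Erdős [4].

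**Lemma 2.1.** *Let $r,t\in\mathbb N$ and $\gamma>0$, and let $V$ be a set of sufficiently large size $n$. Then every $E\subseteq V^r$ with $|E|\ge\gamma n^r$ contains a product $A_1\times\dots\times A_r$ of $t$-element sets.*

*Proof.* We use induction on $r$, the case $r=1$ being clear. For $y\in V^{r-1}$ let $E_y:=\{v:(y,v)\in E\}$. At least $\frac\gamma2n^{r-1}$ tuples $y$ satisfy $|E_y|\ge\gamma n/2$. For each of them, a uniformly random $t$-subset of $V$ lies in $E_y$ with probability at least $(\gamma/4)^t$. Hence some $t$-set $A_r$ lies in $E_y$ for at least $(\gamma/4)^{t+1}n^{r-1}$ tuples $y$. Apply the induction hypothesis to the set of these tuples. ∎

The next lemma is the key step.

**Lemma 2.2.** *Let $t\in\mathbb N$ and $\eta>0$, and let $n$ be sufficiently large. Then every $n$-vertex graph $G$ with $\delta(G)\ge2\eta n$ contains a $t$-tile $T$ such that*
$$\mathsf d(G-V(T))\ge\mathsf d(G)-2t(1+9\eta).$$

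*Proof.* Put $\rho:=\mathsf d(G)/n$. For a vertex $w$, let $x(w):=\deg(w)/n$, and call $p(w):=x(w)-\rho$ the *price* of $w$. Let $p(S):=\sum_{w\in S}p(w)$. For every $S\subseteq V(G)$,
$$\mathsf e(G-S)\ge\mathsf e(G)-\sum_{w\in S}\deg(w)=\mathsf d(G)(n-|S|)-n\,p(S).$$
A tile has at most $6t$ vertices and $n$ is large, so it suffices to find a tile of price at most $2t(1+8\eta)$.

Order the vertices by non-decreasing degree, and let $s:=\lfloor\eta n\rfloor$. Call a pair $(u,v)$ *early* if $u$ is one of the first $2s$ vertices of $G$ and $v$ is one of the first $2s$ neighbours of $u$. For an early pair, put
$$a:=x(u),\qquad b:=\max\{x(u),x(v)\}.$$
Set aside the vertices preceding $u$ and the neighbours of $u$ preceding $v$, at most $4s$ vertices in all. Every other vertex $w$ has $x(w)\ge a$, and has $x(w)\ge b$ if it is one of the $an$ neighbours of $u$. The average of $x$ is $2\rho$, and $a\le b\le1$. Therefore
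$$2\rho\ge(1-a)a+ab-4\eta. \tag{2}$$
Substituting (2), we obtain
$$2p(u)+p(v)\le2a+b-3\rho\le1+\left(\tfrac32a-1\right)(1+a-b)+6\eta, \tag{3}$$
and, for any vertices $w$ and $z$,
$$p(u)+p(v)+p(w)+p(z)\le a+b+2-4\rho\le2+(1-2a)(b-a)+8\eta. \tag{4}$$

Let $X$ consist of the first $s$ vertices.

Suppose first that $x(u)\le\frac23+\eta$ for all $u\in X$. Since $0\le1+a-b\le1$, inequality (3) gives $2p(u)+p(v)\le1+8\eta$ for each of the $2s^2$ early pairs with $u\in X$. By Lemma 2.1, these pairs contain a product $A\times B$ with $|A|=4t$ and $|B|=2t$. Every pair in the product is an edge, so $A$ and $B$ are disjoint and are the sides of a $K_{4t,2t}$. Averaging over $A\times B$ gives
$$\frac{2p(A)}{4t}+\frac{p(B)}{2t}\le1+8\eta.$$
Thus $p(A\cup B)\le2t(1+8\eta)$, as required.

Otherwise $x(u)>\frac23+\eta$ for all $u\notin X$, so any two or three vertices outside $X$ have at least $3s$ common neighbours. Choose vertices $u,v,w,z$ outside $X$, in this order, so that $(u,v)$ is early and the four vertices form a clique. There are at least $s$ options at each step. By (4), each of the resulting quadruples has price at most $2+8\eta$.

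There are at least $s^4$ such quadruples, so by Lemma 2.1 they contain a product of four $t$-sets. These sets are the parts of a $K_{t,t,t,t}$. Averaging over the product shows that its price is at most $t(2+8\eta)\le2t(1+8\eta)$. ∎

**Theorem 2.3.** *Let $t\in\mathbb N$ and $\varepsilon>0$, and let $N$ be sufficiently large. Then every non-null graph $G$ with at most $N$ vertices satisfies*
$$\mathsf d(G)\le2t\,\nu_t(G)+\varepsilon N \tag{5}$$
*and*
$$\delta(G)\left(1-\frac{6t\,\nu_t(G)}{\mathsf v(G)}\right)\le2t\,\nu_t(G)+2\varepsilon N. \tag{6}$$

*Proof.* Let $\eta:=\varepsilon/7$. Keeping $N$ fixed, we show by induction on $\mathsf v(G)$ that
$$\mathsf d(G)\le2t(1+9\eta)\nu_t(G)+2\eta N.$$
This implies (5), because $4t\,\nu_t(G)\le N$.

We may assume that $\mathsf d(G)>2\eta N$, and so $\mathsf v(G)$ is large. If some vertex has degree less than $\mathsf d(G)$, then deleting it raises the density and does not raise $\nu_t$, so we are done by induction. Otherwise $\delta(G)\ge2\eta\,\mathsf v(G)$. Delete the tile given by Lemma 2.2. This lowers $\nu_t$ by at least $1$ and the density by at most $2t(1+9\eta)$, and again we are done by induction.

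For (6), let $S$ be the vertex set of a maximum collection of disjoint $t$-tiles, so that $|S|\le6t\,\nu_t(G)$. Since $G-S$ has no $t$-tile, (5) gives $\mathsf e(G-S)\le\varepsilon N\,\mathsf v(G)$. Counting the edges with an end outside $S$, we get
$$\mathsf e(G)\ge\delta(G)(\mathsf v(G)-|S|)-\varepsilon N\,\mathsf v(G).$$
Now divide by $\mathsf v(G)$ and apply (5) to $G$. ∎

## 3 Connectivity and reserved paths

In this section we prepare the host graph so that a small number of edges can be added between tiles.

A graph is *$k$-linked* if it has at least $2k$ vertices and, for all distinct vertices $x_1,y_1,\dots,x_k,y_k$ (the *terminals*), there are disjoint paths $P_1,\dots,P_k$ with $P_i$ joining $x_i$ to $y_i$. The first two lemmas are standard. The linking argument follows Thomas and Wollan [12], and the choice of a minimal minor is due to Mader [11] (see also [6, Lemma 6.3]).

**Lemma 3.1.** *Let $d,k\in\mathbb N$ with $d\ge20k$. Every non-null graph $F$ with $\mathsf v(F)\le2d$ and $\delta(F)\ge d$ has a $k$-linked subgraph.*

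*Proof.* We may assume that some $k$ pairs of terminals cannot be linked in $F$. Try to join these pairs one at a time, each by a path on at most six vertices that avoids the earlier paths and the other terminals. This fails at some pair $x,y$. Delete the earlier paths and all terminals other than $x$ and $y$. The resulting graph $F'$ has $\delta(F')\ge d-6k\ge0.7d$.

A shortest $x$–$y$ path in $F'$ would have at least seven vertices. Its first, fourth and seventh vertices would have disjoint neighbourhoods in $F'$, which is impossible as $\mathsf v(F')\le2d$. So $F'$ is disconnected, and has a component with at most $d$ vertices. Any two vertices of this component have at least $0.4d\ge3k$ common neighbours in it. Hence the component is $k$-linked, by paths of length two. ∎

**Lemma 3.2.** *Let $d,k\in\mathbb N$ with $d\ge20k$. Every graph of density at least $d$ has a $k$-linked minor $G$ such that $d-2k\le\mathsf d(G)<d$, $\delta(G)>d$, and each edge of $G$ is in at least $d$ triangles.*

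*Proof.* The given graph satisfies the inequalities
$$\mathsf v(G)\ge d\qquad\text{and}\qquad\mathsf e(G)\ge d(\mathsf v(G)-2k).$$
Let $G$ be a minimal minor that satisfies them. Since $\binom d2<d(d-2k)$, we have $\mathsf v(G)>d$. By minimality, $\mathsf e(G)=d(\mathsf v(G)-2k)$, and deleting a vertex or contracting an edge loses more than $d$ edges. This gives the claims about density, degrees and triangles.

Suppose that $G=G[A]\cup G[B]$, where $A$ and $B$ are proper subsets of $V(G)$ and $|A\cap B|\le2k$. Since $\delta(G)>d$, both sets have more than $d$ vertices. Minimality now gives
$$\mathsf e(G)<d(|A|-2k)+d(|B|-2k)\le d(\mathsf v(G)-2k),$$
a contradiction. Thus $G$ is $2k$-connected.

Some vertex has degree less than $2d$, and its neighbourhood induces a graph of minimum degree at least $d$. By Lemma 3.1, $G$ has a $k$-linked subgraph $K$. Given $2k$ terminals in $G$, Menger's theorem provides disjoint paths from them to $K$, each meeting $K$ only in its last vertex. Linking these last vertices inside $K$ shows that $G$ is $k$-linked. ∎

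The idea of reserving vertices for later connections comes from [14] and [6, Lemma 6.5]. In the version below we link random pairs of vertices in advance, which allows $G$ to be arbitrarily large.

**Lemma 3.3.** *Let $L\in\mathbb N$, let $\gamma:=1/(4L^3)$, and let $k$ be sufficiently large in terms of $L$. Let $G$ be a $k$-linked graph, and let $U\subseteq V(G)$ be non-empty with $|U|\le Lk$ and $\delta(G[U])\ge3k$. Then there is a set $Z\subseteq U$ with $|Z|\le k$ such that every graph obtained from $G[U\setminus Z]$ by adding at most $\gamma k$ edges is a minor of $G$.*

*Proof.* Choose vertices $x_1,y_1,\dots,x_k,y_k$ from $U$ uniformly at random, one at a time and without replacement. Say that an index $i$ *serves* a pair $(u,v)\in U^2$ if $ux_i$ and $vy_i$ are edges. At every step, each vertex of $U$ has at least $k$ unchosen neighbours in $U$. So, whatever the earlier choices, $i$ serves a given pair with probability at least $1/L^2$.

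Partition $[k]$ into sets $I_1,\dots,I_L$, each of size at least $k/(2L)$. The number of indices in $I_j$ that serve a given pair stochastically dominates a binomial random variable with mean at least $2\gamma k$. By the Chernoff bound, it is less than $\gamma k$ with probability at most $e^{-\gamma k/4}$. Since $L(Lk)^2e^{-\gamma k/4}<1$, we can fix the vertices so that every pair is served by at least $\gamma k$ indices from every $I_j$.

Take disjoint paths $P_1,\dots,P_k$ in $G$ with $P_i$ joining $x_i$ to $y_i$. For some $j$, the paths $P_i$ with $i\in I_j$ together contain at most $|U|/L\le k$ vertices of $U$. Let $Z$ be the set of these vertices.

Given at most $\gamma k$ new edges $uv$ on $U\setminus Z$, greedily assign to each a different index $i\in I_j$ serving $(u,v)$. The paths $uP_iv$ are internally disjoint and have no internal vertex in $U\setminus Z$. Contract each of them to a single edge. ∎

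## 4 Decompositions

In this section we show that a large graph $H$ from an s.s.s. family is a minor of about $m(H)/(2t)$ disjoint $t$-tiles together with a few extra edges. The first lemma is the usual recursive application of separators, which goes back to Lipton and Tarjan [10] (see also [6, Lemma 7.1]).

**Lemma 4.1.** *For every s.s.s. family $\mathcal F$ and every $\varepsilon>0$ there is $b$ such that each $H\in\mathcal F$ is a union of subgraphs $H_i$ with $\mathsf v(H_i)\le b$ and $\sum_i\mathsf v(H_i)\le(1+\varepsilon)\mathsf v(H)$.*

*Proof.* Let $C$ and $\beta$ be as in the definition of s.s.s. Put $b_j:=(4/3)^jb$ and $\varepsilon_j:=Cb_j^{\beta-1}$. The numbers $\varepsilon_j$ decrease geometrically, so for large $b$ we have $\varepsilon_0\le\frac1{12}$ and $\prod_{j\ge0}(1+\varepsilon_j)\le1+\varepsilon$.

We show by induction on $j$ that if $n:=\mathsf v(H)\le b_j$, then the subgraphs can be chosen with total order at most $n\prod_{i<j}(1+\varepsilon_i)$. This is trivial for $j=0$. If $b_j<n\le b_{j+1}$, write $H=H[A_1]\cup H[A_2]$ as in the definition. Then $|A_1|+|A_2|\le(1+\varepsilon_j)n$, and so $|A_1|,|A_2|\le\frac34n\le b_j$. Apply the induction hypothesis to $H[A_1]$ and $H[A_2]$. ∎

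The next lemma explains the choice of tiles.

**Lemma 4.2.** *If $J$ is a non-null graph and $t=2m(J)$, then $4J$ is a minor of every $t$-tile.*

*Proof.* Contracting a matching of size $2t$ in $K_{4t,2t}$ gives a graph on $4t$ vertices in which $2t$ vertices are adjacent to all others. This graph contains $4J$, since $\mathsf v(4J)\le4t$ and $\tau(4J)\le2t$.

Now let $V_1,\dots,V_4$ be the parts of $K_{t,t,t,t}$. Properly 4-colour an induced subgraph of $J$ on $\alpha_4(J)$ vertices. Represent each vertex of colour $i$ by a vertex of $V_i$, and each uncoloured vertex by an edge between $V_1$ and $V_2$. A contracted edge is adjacent to every other vertex, so any disjoint choice of representatives gives a $J$ minor.

This construction needs some number $a_i$ of vertices from $V_i$, where $a_1+\dots+a_4=2\mathsf v(J)-\alpha_4(J)\le t$. Perform it four times, once for each cyclic shift of the parts. In total at most $t$ vertices are needed from each part, so the four minors can be chosen disjoint. ∎

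To combine these lemmas we use the padding argument of [6, Lemmas 7.2 and 7.3].

**Lemma 4.3.** *For every s.s.s. family $\mathcal F$ and every $\varepsilon\in(0,1]$ there is $t_0$ with the following property. For each $H\in\mathcal F$ with $n:=\mathsf v(H)$ sufficiently large, there are $t,\ell\in\mathbb N$ such that:*

1. *$t\le t_0$ and $2t\ell\le m(H)+2\varepsilon n$;*
2. *any disjoint union of $\ell$ $t$-tiles can be turned into a graph with an $H$ minor by adding at most $\varepsilon n$ edges.*

*Proof.* Take $b$ and the subgraphs $H_i$ from Lemma 4.1, and let $H^*$ be the disjoint union of the $H_i$. List the connected graphs on at most $b$ vertices, up to isomorphism, as $J_1,\dots,J_q$, and put $M:=\sum_i\mathsf v(J_i)$. Let $n_i$ be the number of components of $H^*$ isomorphic to $J_i$. Set
$$\ell:=\left\lfloor\frac{\varepsilon n}{4M}\right\rfloor\ge\frac{\varepsilon n}{8M}.$$
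Let $J$ be the disjoint union of $\lceil n_i/(4\ell)\rceil$ copies of $J_i$ for each $i\in[q]$, and let $t:=2m(J)$.

The graph $4\ell J$ consists of $H^*$ and further components with at most $4\ell M\le\varepsilon n$ vertices in total. Delete these components, and all but one copy of each vertex of $H$. This removes at most $2\varepsilon n$ vertices and leaves a spanning subgraph of $H$. By (P1) and (P2),
$$2t\ell=m(4\ell J)\le m(H)+2\varepsilon n\le3n.$$
So the first assertion holds with $t_0:=12M/\varepsilon$.

By Lemma 4.2, a disjoint union of $\ell$ $t$-tiles has $4\ell J$, and hence $H^*$, as a minor. For each vertex of $H$, join its copies in $H^*$ by a tree of new edges, each placed between the corresponding branch sets. This takes $\mathsf v(H^*)-n\le\varepsilon n$ edges, and contracting them yields $H$. ∎

## 5 Proof of Theorem 1.2

All the ingredients are now in place. Recall the statement.

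**Theorem 1.2.** *If $\mathcal F$ is an s.s.s. family and $H\in\mathcal F$, then $c(H)\le(1+o_{\mathcal F}(1))\,m(H)$.*

*Proof.* Fix an integer $r\ge14$, and put $D:=r+6$, $L:=8D^2$ and $\gamma:=1/(4L^3)$. Let $H\in\mathcal F$ be sufficiently large in terms of $\mathcal F$ and $r$, and put
$$k:=\lceil m(H)/r\rceil,\qquad d:=Dk.$$
We show that every graph of density at least $d$ has an $H$ minor. This proves the theorem, since $d\le(1+6/r)\,m(H)+D$ and $r$ may be arbitrarily large.

By (P1) we have $\mathsf v(H)\le2rk$, and in particular $k$ is large. Apply Lemma 4.3 with $\varepsilon=\gamma/(4r)$ to obtain $t$ and $\ell$. Then $t$ is bounded in terms of $\mathcal F$ and $r$, the number of edges to be added is at most $\gamma k$, and
$$2t\ell\le m(H)+k\le d-5k. \tag{7}$$

Given a graph of density at least $d$, let $G$ be its minor from Lemma 3.2. If $\mathsf v(G)\le Lk$, put $U:=V(G)$. Otherwise, since $\mathsf d(G)<d$, more than $Lk/2$ vertices have degree less than $4d$. In this case, build $U$ by adding closed neighbourhoods of such vertices one at a time, stopping as soon as $|U|\ge Lk/2$. Then $|U|\le Lk/2+4d\le Lk$.

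In both cases $\delta(G[U])\ge d$, because $\delta(G)>d$ and every edge of $G$ is in at least $d$ triangles. Let $Z$ be given by Lemma 3.3, and put $G':=G[U\setminus Z]$. If $G'$ contains $\ell$ disjoint $t$-tiles, then $H$ is a minor of $G$ by Lemmas 4.3 and 3.3.

So suppose that $\nu:=\nu_t(G')<\ell$. By (7), $2t\nu\le d-5k$. As $t$ is bounded and $k$ is large, Theorem 2.3 applies to $G'$ with $N=Lk$ and $\varepsilon=1/L$, so that $\varepsilon N=k$.

Suppose first that $U=V(G)$. Deleting a vertex lowers the density of a graph by at most $1$, so $\mathsf d(G')\ge\mathsf d(G)-|Z|\ge d-3k$. But (5) gives $\mathsf d(G')\le2t\nu+k\le d-4k$, a contradiction.

In the other case, $\mathsf v(G')\ge Lk/2-k\ge3D^2k$ and $\delta(G')\ge d-k$, while $6t\nu\le3Dk$. Now (6) gives
$$d-2k\le(d-k)\left(1-\frac1D\right)\le2t\nu+2k\le d-3k,$$
again a contradiction. ∎

Together with (1), this completes the proof of Theorem 1.1.

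## 6 Proof of Theorem 1.3

We first show that
$$\tau(H)\le(r+o_{\mathcal F}(1))\,\mathsf v(H)\qquad\text{for all }H\in\mathcal F. \tag{8}$$
Fix $\varepsilon>0$, apply Lemma 4.1, and delete the at most $\varepsilon\,\mathsf v(H)$ vertices that lie in more than one $H_i$. Every remaining component has at most $b$ vertices. If a graph $J$ satisfies $\tau(J)>r\,\mathsf v(J)$, then $kJ\notin\mathcal F$ for some $k$, so $J$ occurs as a component fewer than $k$ times. There are finitely many graphs on at most $b$ vertices, so $\tau(H)\le(r+\varepsilon)\mathsf v(H)+O_{\mathcal F,\varepsilon}(1)$. This proves (8).

Deleting a maximum independent set from $H$ leaves a graph in $\mathcal F$ with $\tau(H)$ vertices. Doing this four times and using (8), we get $\mathsf v(H)-\alpha_4(H)\le(r^4+o_{\mathcal F}(1))\,\mathsf v(H)$. Hence
$$\mathsf v(H)-\frac{\alpha_4(H)}2\le\left(\frac{1+r^4}2+o_{\mathcal F}(1)\right)\mathsf v(H).$$
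The inequality $(1+r^4)/2\le r$ holds at $r=0.55$ and at $r=1$, and so by convexity it holds in between. Thus $m(H)\le(r+o_{\mathcal F}(1))\,\mathsf v(H)$, and Theorem 1.2 gives the upper bound.

Finally, (1) gives $c(kJ)\ge k\,\tau(J)-1$ for every graph $J$ in the definition of $r$. So the constant $r$ cannot be lowered. ∎
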